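\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gn}{\mathcal{G}_n}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Qlbar}{\overline{\Q}_l}
\newcommand{\Flbar}{\overline{\mathbb{F}}_l}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\rbar}{\bar r}
\newcommand{\ebar}{\overline{\epsilon}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\diag}{diag}
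\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Companion forms without Hida families]{Companion forms for unitary groups without Hida families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Gee and Geraghty on ordinary automorphic lifts with prescribed weight and local components. We use no Hida families and quote no automorphy lifting theorem. The weight is changed modulo $l$ by means of Macdonald's formula, after which one patching argument in fixed weight yields both the existence of the lifts and their automorphy.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

\subsection{}
An ordinary modular form whose mod $l$ Galois representation splits at $l$ is congruent, up to twist, to a second ordinary form, its companion. Serre predicted this, and Gross \cite{Gro} and Coleman--Voloch \cite{CV} proved it under mild hypotheses. Gee and Geraghty found the general statement for conjugate self-dual representations over a CM field. An ordinarily automorphic representation $\rhobar$ with big image has an automorphic lift of level prime to $l$ in every weight in which it has ordinary crystalline lifts locally, and the lift can be placed on any given components of the local lifting rings. This is their main theorem, \cite[Theorem 5.1.1]{GG}. We reprove it, under the same hypotheses, as Theorem \ref{main}.

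The proof in \cite{GG} rests on Geraghty's $R^{\mathrm{red}}=\mathbb{T}$ theorem over the Iwasawa algebra $\Lambda$ \cite{Ger}. The later and more general treatments that we know, \cite[\S\S8--10]{Tho12} and \cite[\S\S2.4, 4.4]{BLGGT}, rest on Thorne's extension of it. Most of the work is in that theorem. It needs the tower of levels at $l$ and its control theorem, Galois representations over the big ordinary Hecke algebra, and the geometry of the $\Lambda$-adic ordinary lifting rings. A second version, in fixed weight, is needed to reach level prime to $l$. The Galois-theoretic method of \cite{FKP} is not a substitute, since it adds ramification, needs $l$ large, and does not give automorphy.

We replace all of the $\Lambda$-adic theory by two observations. After a soluble base change, $\rhobar$ is trivial at the places above $l$. The ordinary crystalline lifting spaces of the relevant weights are then irreducible, and they all pass through one point $z$ of characteristic $l$, the generic sum of $n$ unramified characters. The discriminant $d$ of a Frobenius element is invertible at $z$. This is Lemma \ref{point}. On the automorphic side, the action of $d$ on the mod $l$ ordinary forms of one fixed regular weight factors through the ordinary forms of the desired weight and of level prime to $l$. This is Proposition \ref{change}. When the two spaces of forms are patched together, the second patched module is therefore nonzero at $z$, and irreducibility does the rest.

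What we quote is also needed by the earlier proofs: the Galois representations of \cite{CH}, base change, the Galois cohomology of \cite[\S2]{CHT}, and purely local results. In particular, we use local-global compatibility at $l$ only in the unramified case. We avoid the general case because its proof in \cite{BLGGT2} depends on automorphy lifting.

Much of the argument is borrowed. Lifts are produced from a finiteness statement and a dimension bound as in Khare--Wintenberger \cite{KW}, and here we follow \cite{GG}; our simplification is in the input to that step. The simultaneous patching of two congruent modules is Taylor's \cite{Tay}. That ordinary forms mod $l$ do not see the weight is Hida's observation, and the irreducibility in Lemma \ref{point} and most of Lemma \ref{atl} are found in \cite{Ger}. Proposition \ref{change} is close in spirit to Herzig's change of weight theorem \cite{Her}. Special fibres of different local lifting rings are compared by Kisin \cite{Kis09} to prove modularity, and by Allen--Calegari \cite{AC} and Emerton--Gee--Pan--Zhu \cite{EGPZ} to deduce the finiteness of one global deformation ring from that of another. What we believe to be new is the use of $z$ and $d$ to do without families.

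Section \ref{sec:def} treats the deformation rings. Section \ref{sec:aut} contains the change of weight and the patching argument, and section \ref{sec:lifts} deduces the theorem. We do not revisit the applications in \cite{GG} to Serre weights and to $\mathrm{GSp}_4$.

\section{Notation}

Fix $n\ge2$, a prime $l>n$ and an isomorphism $\iota:\Qlbar\to\mathbb{C}$. We use $\iota$ to index weights by $l$-adic embeddings and to regard smooth representations as defined over $\Qlbar$. The coefficient field $K/\Q_l$ is finite and sufficiently large, with integers $\cO$ and residue field $k$. For an $\cO$-module $M$ put $\overline M=M\otimes_\cO k$. The cyclotomic character $\epsilon$ has Hodge--Tate weight $-1$. Frobenius elements are geometric, and correspond to uniformisers under $\Art$. The set of non-increasing $n$-tuples of integers is $\Z^n_+$.

Let $F$ be a CM field with maximal totally real subfield $F^+$. Above each split place $v$ of $F^+$ that we consider, a place $\tilde v$ of $F$ is chosen. Then $F_v$, $\cO_v$, $\varpi_v$, $q_v$, $G_v$ and $\pi_v$ denote the completion, its integers, a uniformiser, the residue cardinality, the decomposition group and the component of $\pi$ at $\tilde v$. The upper triangular Iwahori subgroup of $\GL_n(\cO_v)$ is $\Iw_v$. A \emph{weight} for $F$ is an element $a\in(\Z^n_+)^{\Hom(F,\Qlbar)}$ with $a_{\tau c,j}=-a_{\tau,n+1-j}$.

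\section{Galois deformations}\label{sec:def}

\subsection{Local lifting rings}\label{sec:local}
Let $E/\Q_p$ be finite, with uniformiser $\varpi$ and residue cardinality $q$. Let $R^\square$ be the universal lifting ring of a representation $\rhobar:G_E\to\GL_n(k)$. Closed subsets of $\Spec R^\square$ carry their reduced structure. If such a subset is $\cO$-flat, its $\Qlbar$-points are dense in it.

\subsubsection{The case $p\ne l$}
For an inertial type $\tau$, let $R^{\square,\tau}$ be the reduced $\cO$-flat quotient of $R^\square$ whose $\Qlbar$-points are the lifts of type $\tau$. Its irreducible components have dimension $1+n^2$ \cite[Theorem 2.1.6]{Gee}.

Now let $\rhobar$ be trivial and $q\equiv1\pmod l$. Given characters $\theta_1,\dots,\theta_n:\cO_E^\times\to\mu_l(\cO)$, let $X^\theta\subset\Spec R^\square$ be the locus where each $\gamma\in I_E$ has characteristic polynomial $\prod_i(Y-\theta_i(\Art^{-1}\gamma))$. Write $X^1$ when all $\theta_i$ are trivial. The sets $X^\theta$ and $X^1$ have the same points of characteristic $l$. We quote \cite[Proposition 3.1]{Tay}; see also \cite[\S3]{Tho12}.

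\begin{lem}[Taylor]\label{taylor}
The components of $X^1$ are $\cO$-flat of dimension $1+n^2$, and each generic point of its special fibre lies on just one of them. If the $\theta_i$ are distinct, then $X^\theta$ is irreducible and $\cO$-flat of dimension $1+n^2$.
\end{lem}

\subsubsection{The case $p=l$}
For $a\in(\Z^n_+)^{\Hom(E,K)}$ define $\chi^a_j:G_E\to\cO^\times$ by $\chi_j^a(\Art\varpi)=1$ and
\[\chi^a_j(\Art x)=\prod_\tau\tau(x)^{-(a_{\tau,n+1-j}+j-1)}\qquad(x\in\cO_E^\times).\]
A representation is \emph{ordinary of weight $a$} if it can be made upper triangular with $j$-th diagonal character equal to $\chi_j^a$ on an open subgroup of $I_E$. If it is crystalline, the equality holds on all of $I_E$.

Let $X^a\subset\Spec R^\square$ be the $\cO$-flat closed subset whose $\Qlbar$-points are the ordinary crystalline lifts of weight $a$. Its coordinate ring is called $R^{\triangle_a,cr}$ in \cite{GG}. By \cite[Lemma 3.3.3]{Ger}, $X^a$ is a union of components of Kisin's crystalline lifting space. So by \cite[Theorem 3.3.8]{Kis08}, $X^a[1/l]$ is regular and the components of $X^a$ have dimension $1+n^2+[E:\Q_l]n(n-1)/2$.

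Call $a$ \emph{residually trivial} if $\prod_\tau\tau(x)^{a_{\tau,j}}\in1+\m_\cO$ for all $j$ and all $x\in\cO_E^\times$. Fix a lift $\sigma\in G_E$ of $\Art\varpi$, and put
\[d=\prod_{i\ne j}(x_i-x_j)\in R^\square,\]
where the $x_i$ are the roots of the characteristic polynomial of $\sigma$ in the universal lift.

\begin{lem}\label{point}
Suppose that $\rhobar$ and $\ebar$ are trivial. Then $X^a$ is irreducible for every residually trivial $a$. There is a point $z$ of characteristic $l$ which lies on all these $X^a$ and satisfies $d(z)\ne0$.
\end{lem}

\begin{proof}
The $\chi_j^a$ have trivial reduction. Let $\eta_j$ be the unramified character taking $\sigma$ to $1+t_j$. The lift $\bigoplus_j\chi_j^a\eta_j$ defines a map $\Spec\cO[[t_1,\dots,t_n]]\to X^a$ whose special fibre does not depend on $a$. Let $z$ be the image of the generic point of that fibre. Then $d(z)=\prod_{i\ne j}(t_i-t_j)\ne0$.

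As $X^a[1/l]$ is regular, it remains to connect each of its closed points to this diagonal family. Such a point is a lift $g_0\rho g_0^{-1}$, with $\rho$ upper triangular over the integers $\cO'$ of a finite extension of $K$ and $g_0\in\GL_n(\cO')$. Let $A$ be the $l$-adic completion of $\cO'[t,g_{ij},(\det g)^{-1}]$. It is a domain, because it is $\cO'$-flat with integral special fibre. Conjugating $\rho$ by $g\cdot\diag(t^{n-1},\dots,t,1)$ gives a representation over $A$ which is trivial modulo $\m_{\cO'}$, and hence a map $R^\square\to A$. Each specialisation to $\Qlbar$ is isomorphic to $\rho$ or to its diagonal, so the irreducible scheme $\Spec A[1/l]$ maps to $X^a[1/l]$. At $(t,g)=(1,g_0)$ we get the given point, and at $(0,1)$ a point of the diagonal family.
\end{proof}

Both lemmas hold for every large $K$, so the irreducibility in them is geometric. We will use that a completed tensor product of $\cO$-flat, geometrically integral, complete local Noetherian $\cO$-algebras is again of this kind, and that relative dimensions add \cite[Lemma 3.3]{BLGHT}.

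\subsection{Global deformation rings}\label{sec:global}
Let $F$ be an imaginary CM field with $\zeta_l\notin F$, and let $\rhobar:G_F\to\GL_n(k)$ be absolutely irreducible with $\rhobar^c\cong\rhobar^\vee\ebar^{1-n}$. Assume that $\Gamma=\rhobar(G_{F(\zeta_l)})$ is \emph{big}, which means the following.
\begin{itemize}
\item $\Gamma$ has no nontrivial quotient of $l$-power order.
\item $H^0(\Gamma,\ad^0\rhobar)=H^1(\Gamma,\ad^0\rhobar)=0$.
\item For each irreducible submodule $W\subset\ad^0\rhobar\otimes\Flbar$, some $\gamma\in\Gamma$ has a simple eigenvalue $\alpha$ whose projector $e_{\gamma,\alpha}$ satisfies $\tr(e_{\gamma,\alpha}W)\ne0$.
\end{itemize}
Since $\ad\rhobar=\ad^0\rhobar\oplus k$ and $\zeta_l\notin F$, we have $H^0(G_F,\ad\rhobar(1))=0$.

Let $\Gn=(\GL_n\times\GL_1)\rtimes\{1,\jmath\}$ be the group of \cite[\S2.1]{CHT}. By \cite[Lemma 2.1.4]{CHT}, $\rhobar$ extends to $\rbar:G_{F^+}\to\Gn(k)$, whose multiplier is the reduction of a character $\chi$ equal to $\epsilon^{1-n}$ or $\epsilon^{1-n}\delta_{F/F^+}$. The sign $\chi(c)$ is the same for all complex conjugations $c$, and $\rbar$ is \emph{odd} if it is $-1$. Put
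\[\kappa_F=[F^+:\Q]\,n(n+\chi(c))/2.\]

\subsubsection{Deformation problems}
A deformation problem $\cS$ consists of a finite set $S$ of split places of $F^+$, containing those above $l$ and those where $\rhobar$ ramifies, and for each $v\in S$ a quotient $R_v$ of the lifting ring $R_v^\square$ which is a local deformation problem in the sense of \cite[\S2.2]{CHT}. Any reduced $\cO$-flat quotient stable under conjugation by matrices congruent to $1$ will do \cite[Lemma 3.2]{BLGHT}.

This applies to a component $\Spec B$ of $\Spec R^{\square,\tau}$ or of $X^a$. Indeed, conjugation by $1+(Y_{ij})$ maps $\Spec B[[Y_{ij}]]$ to the same space, as one checks on $\Qlbar$-points. The image is irreducible and contains $\Spec B$, so it equals $\Spec B$.

Deformations of $\rbar$ with multiplier $\chi$, unramified over $F$ outside $S$ and satisfying the local conditions, are represented by a ring $R_\cS$. This ring is topologically generated over $\cO$ by the traces of elements of $G_F$ \cite[Proposition 2.2.9, Lemma 2.1.12]{CHT}. Framing at the places of a nonempty set $T\subset S$ gives a power series ring $R_\cS[[\underline Y]]$ in $n^2\#T$ variables, which is an algebra over $R^{\loc}=\widehat\bigotimes_{v\in T}R_v^\square$. Let $\cL_v\subset H^1(G_v,\ad\rbar)$ be the tangent space of the condition at $v$. Let $H^1_\perp$ be the group of classes in $H^1(G_{F^+,S},\ad\rbar(1))$ which lie in $\cL_v^\perp$ for all $v\in S\setminus T$. Poitou--Tate duality gives the following \cite[Corollary 2.3.5]{CHT}.

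\begin{prop}[Clozel--Harris--Taylor]\label{PT}
We have
\[\dim R_\cS\ge1-\kappa_F+\sum_{v\in S}(\dim R_v-n^2-1).\]
Moreover $R_\cS[[\underline Y]]$ is a quotient of a power series ring over $R^{\loc}$ in
\[\dim H^1_\perp-\kappa_F+\sum_{v\in S\setminus T}\bigl(\dim\cL_v-\dim H^0(G_v,\ad\rbar)\bigr)\]
variables.
\end{prop}

\subsubsection{Taylor--Wiles places}
Let $T$ be a finite set of split places containing those above $l$ and those where $\rhobar$ ramifies. A \emph{Taylor--Wiles set of level $N\ge1$} is a finite set $Q$ of split places $v\notin T$ with $q_v\equiv1\pmod{l^N}$, together with a simple eigenvalue $\bar\alpha_v$ of each $\rhobar(\Frob_v)$.

Let $R_Q$ be the deformation ring for $S=T\cup Q$, with no condition at $T$, and with the condition at $v\in Q$ that the lift be $s_v\oplus\psi_v$, where $s_v$ is unramified and the character $\psi_v$ lifts the $\bar\alpha_v$-eigenline. Let $\Delta_v$ be the largest quotient of $l$-power order of $\cO_v^\times$, and let $\Delta_Q=\prod_v\Delta_v$. The characters $\psi_v\circ\Art$ make $R_Q$ an $\cO[\Delta_Q]$-algebra, and its quotient by the augmentation ideal is $R_\emptyset$.

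The next lemma is the standard one \cite[Proposition 2.5.9]{CHT}. We include the proof because the case $F\subset F^+(\zeta_l)$ must be allowed; compare \cite[\S7]{Tho17}.

\begin{lem}\label{TW}
Let $h=\dim H^1(G_{F^+,T},\ad\rbar(1))$. For each $N$ there is a Taylor--Wiles set $Q$ of level $N$ and size $h$ such that $R_Q[[\underline Y]]$ is a quotient of a power series ring over $R^{\loc}$ in $h-\kappa_F$ variables.
\end{lem}

\begin{proof}
For $v\in Q$, the space $\cL_v$ is the sum of the unramified classes and $H^1(G_v,k\,e)$, where $e$ is the projector for $\bar\alpha_v$. So $\dim\cL_v=\dim H^0(G_v,\ad\rbar)+1$, and $\cL_v^\perp$ consists of the unramified classes $\xi$ with $\tr(e\,\xi(\Frob_v))=0$. By Proposition \ref{PT} it suffices to find, for each nonzero global class $\xi$, infinitely many $(v,\bar\alpha_v)$ of level $N$ for which this trace is nonzero.

Put $F_N=F(\zeta_{l^N})$, and let $\Omega/F_N$ be cut out by $\rhobar$. Then $\Omega/F^+$ is Galois, and $\Gal(\Omega/F_N)=\Gamma$ by bigness. We have $H^1(\Gamma,\ad\rhobar)=0$ and $(\ad\rhobar)^\Gamma=k$. Also $H^1(\Gal(F_N/F),k(1))=0$, since $\zeta_l\notin F$. By inflation-restriction, $\xi(G_\Omega)$ spans a nonzero $\Gamma$-submodule of $\ad\rhobar$. Over $\Flbar$ this contains the scalars or an irreducible submodule of $\ad^0\rhobar$. In either case bigness gives $(\gamma,\alpha)$ with $\tr(e_{\gamma,\alpha}\xi(G_\Omega))\ne0$.

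Lift $\gamma$ to $g\in G_{F_N}$. Since $\xi(g'g)=\xi(g')+\xi(g)$ for $g'\in G_\Omega$, the lift can be chosen with $\tr(e_{\gamma,\alpha}\xi(g))\ne0$. Now apply Chebotarev's theorem.
\end{proof}

\section{Ordinary automorphic representations}\label{sec:aut}

\subsection{Representations of $\GL_n$}
Let $\pi$ be a regular algebraic, conjugate self-dual, cuspidal (RACSDC) representation of $\GL_n(\A_F)$ of weight $a$. Put $\pi_v^\natural=\pi_v\otimes|\det|^{(1-n)/2}$. By \cite[Theorem 3.2.3]{CH} there is a semisimple $r(\pi):G_F\to\GL_n(\Qlbar)$, with $r(\pi)^c\cong r(\pi)^\vee\epsilon^{1-n}$, which has the following properties at a finite place $v$ of $F$.
\begin{itemize}
\item If $v\nmid l$, the Weil--Deligne representation of $r(\pi)|_{G_v}$ has the same semisimplification as $\rec(\pi_v^\natural)$. Its monodromy vanishes if that of $\rec(\pi_v^\natural)$ does.
\item If $v\mid l$ and $\pi_v$ is unramified, then $r(\pi)|_{G_v}$ is crystalline with Hodge--Tate weights $a_{\tau,j}+n-j$. The eigenvalues of its linearised crystalline Frobenius are the Satake parameters of $\pi_v^\natural$.
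\end{itemize}
We use soluble base change \cite{ArCl} to CM fields; it preserves cuspidality as long as $r(\pi)$ stays irreducible.

Fix $v\mid l$ and write $q=q_v$, $\varpi=\varpi_v$. Put $t_j=\diag(\varpi1_j,1_{n-j})$ and
\[b_j=q^{j-1}\prod_{\tau:F_v\to K}\tau(\varpi)^{a_{\tau,n+1-j}}.\]
For $i<j$, the ratio $b_j/(qb_i)$ either equals $1$ or lies in $\m_\cO$. It always lies in $\m_\cO$ if the $a_\tau$ are strictly decreasing. Let $U_v^{(j)}$ and $T_v^{(j)}$ be the double coset operators of $t_j$ for $\Iw_v$ and for $\GL_n(\cO_v)$, each divided by $\prod_{i\le j}q^{1-i}b_i$. This number is the value of the lowest weight at $t_j$.

An \emph{exponent} of $\pi_v$ is a character $(\chi_1,\dots,\chi_n)$ of the diagonal torus occurring in the normalised Jacquet module of $\pi_v^\natural$. Put $u_j=\chi_j(\varpi)/b_j$. We use Casselman's canonical lifting \cite[\S4.1]{Cas95}. For a compact open subgroup with an Iwahori decomposition, it identifies the part of the invariants on which the contracting Hecke operators are invertible with the corresponding invariants of the Jacquet module, compatibly with those operators. On the above exponent, $U^{(j)}_v$ has eigenvalue $u_1\cdots u_j$, and so do its analogues at deeper level.

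Thus $\pi$ is \emph{$\iota$-ordinary} at $v$, in the sense of \cite{GG}, exactly when some exponent has all $u_j$ units. This is preserved by base change \cite[Lemma 5.1.6]{Ger}. The $b_j$ have distinct valuations, so such an exponent is unique and has multiplicity one. If moreover $\pi_v^{\Iw_v}\ne0$, all exponents are unramified, and so the ordinary part of $\pi_v^{\Iw_v}$ is a line. Let $e_v$ be the $U_v^{(j)}$-equivariant projector onto this line, and let $\Tr_v=\sum_{g\in\GL_n(\cO_v)/\Iw_v}g$.

\begin{lem}\label{atl}
Suppose that $\pi_v^{\Iw_v}\ne0$.
\begin{enumerate}
\item If $\pi_v$ is unramified, it is $\iota$-ordinary if and only if all the $T_v^{(j)}$ act by units.
\item If $\pi_v$ is unramified and $\iota$-ordinary, then $r(\pi)|_{G_v}$ is crystalline and ordinary of weight $a$. Its $j$-th diagonal character takes $\Art\varpi$ to $u_j\,\epsilon(\Art\varpi)^{1-j}$.
\item If $\pi_v$ is $\iota$-ordinary, then $e_v\Tr_v$ acts on the ordinary line by $q^{n(n-1)/2}c_v$, where
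\[c_v=\prod_{i<j}\frac{1-q^{-1}\alpha_j/\alpha_i}{1-\alpha_j/\alpha_i},\qquad\alpha_j=u_jb_j.\]
If $c_v\ne0$ then $\pi_v$ is unramified.
\end{enumerate}
\end{lem}

\begin{proof}
An unramified $\pi_v$ is generic, so it is a full principal series, and its exponents are all the orderings of its Satake parameters. The eigenvalue of $T_v^{(j)}$ is their $j$-th elementary symmetric function divided by $b_1\cdots b_j$. By Newton polygons, both conditions in (1) say that the parameters have the same valuations as the $b_j$.

For (2), take the subobject of $D_{\mathrm{cris}}$ belonging to $\alpha_1,\dots,\alpha_j$. Its Newton number is the smallest possible Hodge number of a subobject of rank $j$. Weak admissibility forces it to be admissible, with the $j$ smallest weights at each $\tau$. This gives the flag. A crystalline character with weights $h_\tau$ and Frobenius eigenvalue $\alpha$ takes $\Art\varpi$ to $\alpha\prod_\tau\tau(\varpi)^{-h_\tau}$, which gives the formula.

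For (3), suppose first that $\pi_v$ is ramified. Then $\Tr_v=0$. The principal series is reducible, so $\alpha_j=q\alpha_i$ for some $i,j$. Comparing valuations gives $i<j$, so $c_v=0$. Suppose now that $\pi_v$ is unramified, and write $c(\alpha)$ for the displayed product. Let $t$ be a product of the $t_j$, and let $\beta_w(t)$ be the eigenvalue of $[\Iw_vt\,\Iw_v]$ on the exponent $w\alpha$, for $w\in S_n$. Macdonald's formula for the spherical function \cite[Theorem 4.2]{Cas80} says that
\[\tr\bigl(\Tr_v\circ[\Iw_vt\,\Iw_v]\bigm|\pi_v^{\Iw_v}\bigr)=q^{n(n-1)/2}\sum_{w\in S_n}c(w\alpha)\beta_w(t).\]
The characters $\beta_w$ are distinct, hence linearly independent. So the diagonal entries of $\Tr_v$ in the eigenbasis are the $q^{n(n-1)/2}c(w\alpha)$. Take $w=1$.
\end{proof}

\subsection{Forms on a definite unitary group}\label{sec:forms}
For the rest of section \ref{sec:aut} we work over an imaginary CM field $L$, with $\rhobar$, $\rbar$ and $T$ as in section \ref{sec:global}. Write $T=T_l\sqcup T_0$, where $T_l$ is the set of places above $l$. A weight is called residually trivial if it is so at each $v\in T_l$. We fix such a weight $\lambda$, and assume the following.
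\begin{itemize}
\item[(a)] $L/L^+$ is unramified at all finite places, and $4\mid[L^+:\Q]$.
\item[(b)] $\zeta_l\notin\overline L{}^{\ker\ad\rhobar}$.
\item[(c)] $\rhobar$ and $\ebar$ are trivial on $G_v$ for $v\in T$.
\item[(d)] $\rhobar$ is the reduction of $r(\pi_0)$, where $\pi_0$ is RACSDC and $\iota$-ordinary, has residually trivial weight $\mu$, is unramified outside $T$, and has Iwahori-fixed vectors at $T$.
\end{itemize}

By (b) there is a split place $v_1\notin T$ with $\rhobar(\Frob_{v_1})$ scalar and $q_{v_1}\not\equiv1\pmod l$. Every lift of $\rhobar|_{G_{v_1}}$ is unramified. Indeed, a lift is tame. If a generator of tame inertia acts by $1+B$, and $J$ is the ideal generated by the entries of $B$, the tame relation gives $B\equiv q_{v_1}B\pmod{\m J}$. So $J=0$.

By (a) there is a unitary group $G/L^+$ in $n$ variables, split by $L$, compact at infinity and quasi-split at all finite places. At split places we identify it with $\GL_n$. For a Taylor--Wiles set $Q$ define $U_Q=\prod U_v$ as follows.
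\begin{itemize}
\item For $v\in T_0$, $U_v=\Iw_v$.
\item $U_{v_1}$ is the kernel of reduction on $\GL_n(\cO_{v_1})$.
\item For $v\in Q$, let $U_{0,v}\subset\GL_n(\cO_v)$ be the block lower triangular parahoric of type $(n-1,1)$. Then $U_v$ is the kernel of the map $U_{0,v}\to\Delta_v$ given by the last diagonal entry.
\item At the other split places, including $T_l$, $U_v=\GL_n(\cO_v)$. At inert places $U_v$ is hyperspecial.
\end{itemize}
Replacing $U_v$ by $\Iw_v$ at $T_l$ gives $U_Q^{\Iw}$. For a level $U$ and a $U$-module $W$, let
\[S(U,W)=\{f:G(L^+)\backslash G(\A_{L^+}^\infty)\to W\ :\ f(xu)=u^{-1}f(x)\text{ for }u\in U\}.\]
This is a finite sum of the invariants in $W$ of finite groups $U\cap x^{-1}G(L^+)x$. These groups embed in $U_{v_1}$, so their orders are prime to $l$, and $S(U,-)$ is exact on $\cO[U]$-modules.

Let $W_a$ be the tensor product, over the embeddings $\tau$ inducing the chosen places above $l$, of the dual Weyl modules over $\cO$ of highest weights $a_\tau$. Characters $\theta=(\theta_{v,i})_{v\in T_0}$ as in section \ref{sec:local} define a character of $\prod_{T_0}\Iw_v$ through the diagonal entries. We have the usual Hecke operators $T_w^{(j)}$ at split places away from $T\cup Q\cup\{v_1\}$, and the operators $V_v=[U_v\diag(1,\dots,1,\varpi_v)U_v]$ for $v\in Q$. Let $\m_Q$ be the maximal ideal which gives the $T_w^{(j)}$ the values prescribed by $\rhobar(\Frob_w)$, and gives $V_v$ the value $\bar\alpha_v$. Put
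\[N_Q(a,\theta)=S(U_Q^{\Iw},W_a\otimes\theta^{-1})^{\mathrm{ord}}_{\m_Q},\qquad M_Q=S(U_Q,W_\lambda)^{\mathrm{ord}}_{\m_Q}.\]
Here ``ord'' is the direct summand on which all the $U_v^{(j)}$, respectively all the $T_v^{(j)}$, with $v\in T_l$ are invertible.

Over $\Qlbar$ these spaces decompose according to automorphic representations $\Pi$ of $G$. By \cite[Corollaire 5.3]{Lab} and the irreducibility of $\rhobar$, each $\Pi$ that occurs has a RACSDC base change $\pi$ of the given weight, with $r(\pi)$ lifting $\rhobar$. It agrees with $\Pi$ at split places and is unramified at inert places. We say that $\pi$ \emph{contributes}. Conversely $\pi_0$ descends to $G$ \cite[Th\'eor\`eme 5.4]{Lab}, so for a suitable choice of the hyperspecial subgroups we have $N_\emptyset(\mu,1)\ne0$.

The following is standard; compare \cite[\S\S3.1, 3.4]{CHT}.

\begin{lem}\label{free}
Let $P_Q$ be $M_Q$ or $N_Q(a,\theta)$. Then $R_Q$ acts on $P_Q$, acting on the part belonging to $\pi$ through the point $r(\pi)$. The module $P_Q$ is free over $\cO[\Delta_Q]$. After tensoring with $\Qlbar$, its $\Delta_Q$-coinvariants are isomorphic to $P_\emptyset$ as an $R_Q$-module.
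\end{lem}

\begin{proof}
Let $v\in Q$, and suppose that $r(\pi)$ lifts $\rhobar$ and $\pi_v^{U_v}\ne0$. Then $\pi_v^\natural$ is a subquotient of a principal series $\chi_1\times\dots\times\chi_n$, and the $\chi_i(\varpi_v)$ lift the eigenvalues of $\rhobar(\Frob_v)$. Just one of them, say $\chi_n(\varpi_v)$, lifts $\bar\alpha_v$. As $q_v\equiv1\pmod l$, we have $\chi_n\ne\chi_i|\cdot|^{\pm1}$ for $i<n$. So $\pi^\natural_v$ is an irreducible induction $\pi'\times\chi_n$ \cite[\S8]{Zel}.

By canonical lifting and the geometric lemma \cite[2.12]{BZ}, the part of $\pi_v^{U_v}$ where the eigenvalues of $V_v$ lift $\bar\alpha_v$ is the space of invariants of $U_v\cap(\GL_{n-1}\times\GL_1)$ in $\pi'\otimes\chi_n$. If it is nonzero, it is a line on which $U_{0,v}/U_v=\Delta_v$ acts by $\chi_n$, and $\pi'$ is unramified. In that case $r(\pi)|_{G_v}=s_v\oplus\psi_v$ with $s_v$ unramified and $\psi_v\circ\Art=\chi_n$. The line exists and is fixed by $\Delta_v$ precisely when $\pi_v$ is unramified.

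If $\pi$ contributes, then $r(\pi)$ extends to a lift of $\rbar$ \cite[Lemmas 2.1.4, 2.1.5]{CHT}, whose multiplier is determined by its reduction and so is $\chi$. It is unramified at $v_1$, so it is a point of $R_Q$. Thus $R_Q$ acts on $P_Q\otimes\Qlbar$. It preserves $P_Q$, because it is topologically generated by the traces of the $\Frob_w$, which act as $T_w^{(1)}$.

By the previous paragraph but one, $\Delta_Q\to R_Q^\times$ acts by right translation, and $P_Q^{\Delta_Q}\otimes\Qlbar\cong P_\emptyset\otimes\Qlbar$. The finite stabilisers for the level with $U_{0,v}$ in place of $U_v$ have order prime to $l$, so they map trivially to $\Delta_Q$. Hence the full space of forms is free over $\cO[\Delta_Q]$, and so is its summand $P_Q$. In particular the norm identifies its coinvariants with its invariants.
\end{proof}

\subsection{Change of weight}
Define a residually trivial weight $\lambda'$ by $\lambda'_\tau=(\#k-1)\cdot(n-1,\dots,1,0)$ for the $\tau$ inducing the chosen places. For each $v\in T_0$ choose distinct characters $\theta_{v,1},\dots,\theta_{v,n}$, as we may since $l>n$ and $l\mid q_v-1$. Put
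\[M_Q'=N_Q(\lambda',\theta).\]
In weight $\lambda'$ each $c_v$ is a unit. So by Lemma \ref{atl}, every $\pi$ contributing to $M'_Q$ is unramified above $l$. The local restrictions of $r(\pi)$ therefore lie in the following sets:
\[
\begin{array}{c|cc}
 & v\in T_l & v\in T_0\\ \hline
\pi\text{ contributing to }M_Q & X_v^{\lambda} & X_v^1\\
\pi\text{ contributing to }M'_Q & X_v^{\lambda'} & X_v^{\theta}
\end{array}
\]
Let $d\in R^{\loc}$ now denote the product of the discriminants $d_v$ for $v\in T_l$. It is invariant under conjugation, so it defines an element of each $R_Q$.

\begin{prop}\label{change}
We have $M'_\emptyset\ne0$. For every $Q$ there are $R_Q$-linear maps
\[\overline{M'_Q}\longrightarrow\overline{M_Q}\longrightarrow\overline{M'_Q}\]
whose composite is multiplication by $d$.
\end{prop}

\begin{proof}
Let $C$ and $\Iw$ be the products over $v\in T_l$ of $\GL_n(\cO_v)$ and $\Iw_v$. Let $t$ have components $t_1\cdots t_n=\diag(\varpi_v^n,\dots,\varpi_v)$. Let $\tilde t$ be the action of $t$ divided by the value of the lowest weight at $t$. On $W_a$, it fixes the lowest weight line and multiplies every other weight space by an element of $\m_\cO$. With group elements acting on forms by $(gf)(x)=g\,f(xg)$, we have
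\[U_t:=\prod_{v,j}U_v^{(j)}=\sum_{g\in\Iw/(\Iw\cap t\,\Iw\,t^{-1})}g\tilde t.\]

\emph{Iwahori level.} If $a$ is residually trivial, projection to the lowest weight is an $\Iw$-equivariant surjection $\overline{W_a}\to k$, compatible with the normalised $t_j$. Its kernel is killed by $\tilde t$, so forms valued in the kernel have no ordinary part. As $\theta$ has trivial reduction, exactness gives
\[\overline{N_Q(a,\theta)}\cong S(U_Q^{\Iw},k)^{\mathrm{ord}}_{\m_Q}\cong\overline{N_Q(a,1)}.\]
These isomorphisms respect all Hecke operators. So they respect the action of $R_Q$ and the operators $u_{v,j}=U_v^{(j)}/U_v^{(j-1)}$, where $U_v^{(0)}=1$. Taking $a=\mu$ and $a=\lambda'$ shows that $M'_\emptyset\ne0$. Writing $N=N_Q(\lambda,1)$, we may also identify $\overline N$ with $\overline{M'_Q}$. By Lemma \ref{atl}(2) in weight $\lambda'$, and the triviality of $\ebar$ on $G_v$, the element $d$ acts on this module as
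\[\prod_{v\in T_l}\prod_{i\ne j}(u_{v,i}-u_{v,j}).\]

\emph{Level prime to $l$.} Put $\Tr=\prod_v\Tr_v$ and $m=\prod_{v\in T_l}q_v^{n(n-1)/2}$. The groups $C\cap t\,\Iw\,t^{-1}$ and $\Iw\cap t\,\Iw\,t^{-1}$ differ only in that the entries below the diagonal lie in $\cO_v$ for the first and in $\varpi_v\cO_v$ for the second. So the index is $m$, and
\[\Tr\circ\,U_t=m\sum_{g\in C/(C\cap t\,\Iw\,t^{-1})}g\tilde t.\]
As $U_t$ is invertible on $N$, the operator $m^{-1}\Tr$ takes $N$ to forms with values in the lattice $W_\lambda$. By Lemma \ref{atl}(1) these lie in $M_Q$. With $e$ the ordinary projector at Iwahori level, we obtain $R_Q$-linear maps
\[N\xrightarrow{\ m^{-1}\Tr\ }M_Q\xrightarrow{\ e\ }N.\]
By Lemma \ref{atl}(3) their composite is $\prod_vc_v$, regarded as a function of the operators $u_{v,j}$.

Recall that for $i<j$ the ratio $b_j/(q_vb_i)$ is $1$ or lies in $\m_\cO$. So the denominator of $c_v$ reduces to $1$, and the numerator reduces to the product of the $1-u_{v,j}/u_{v,i}$ over some set of pairs $i<j$. Hence on $\overline N$ we have $d=d'\prod_vc_v$, where $d'$ is a polynomial in the $u_{v,j}$. The reductions of $m^{-1}\Tr$ and $d'e$ are the required maps.
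\end{proof}

\subsection{Patching}
Let $R=R_\emptyset$, and let $I\subset R$ be the annihilator of $M_\emptyset$. Then $R/I$ is finite over $\cO$. Its $\Qlbar$-points are of the form $r(\pi)$, with $\pi$ an $\iota$-ordinary RACSDC representation of weight $\lambda$ which is unramified above $l$. We do not yet know that $R/I\ne0$. Fix a universal lifting over $R$, making $R$ an $R^{\loc}$-algebra.

\begin{thm}\label{support}
The representation $\rbar$ is odd. Let $\fp$ be a prime of $R$ whose image in $\Spec R_v^\square$ lies in $X_v^\lambda$ for $v\in T_l$ and in $X_v^1$ for $v\in T_0$. Then $\fp\supset I$.
\end{thm}

\begin{proof}
Take sets $Q_N$ as in Lemma \ref{TW}; they avoid $v_1$, since $q_{v_1}\not\equiv1\pmod l$. Choose universal liftings over the $R_{Q_N}$ reducing to the one over $R$. Put
\[S_\infty=\cO[[y_1,\dots,y_h,\underline Y]],\qquad R_\infty=R^{\loc}[[x_1,\dots,x_{h-\kappa_L}]].\]
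Let $\fa=(y_1,\dots,y_h,\underline Y)$ and $D=\dim S_\infty=1+h+n^2\#T$. Sending the $1+y_i$ to generators of the $\Delta_v$ presents $S_N=\cO[\Delta_{Q_N}][[\underline Y]]$ as the quotient of $S_\infty$ by an ideal contained in $\m_{S_\infty}^N$. Choose surjections of $R^{\loc}$-algebras $R_\infty\to R_{Q_N}[[\underline Y]]$. Let $p_N:R_\infty\to R$ be their composites with reduction modulo $\fa$, and lift $S_\infty\to R_{Q_N}[[\underline Y]]$ to $s_N:S_\infty\to R_\infty$.

By Lemma \ref{free}, the $R_\infty$-modules $M_{Q_N}[[\underline Y]]$ and $M'_{Q_N}[[\underline Y]]$ are free over $S_N$, of ranks independent of $N$. Choose bases, so that the two actions of $R_\infty$ and the two maps of Proposition \ref{change} are given by matrices. Modulo any fixed powers of the maximal ideals of $S_\infty$, $R$ and $R_\infty$, there are only finitely many possibilities for these data and for $p_N$ and $s_N$. So they all converge along a subsequence. In the limit we get a surjection of $R^{\loc}$-algebras $p:R_\infty\to R$, a map $S_\infty\to R_\infty$ taking $\fa$ into $\ker p$, and $R_\infty$-modules $M_\infty$ and $M'_\infty$ with the following properties.
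\begin{enumerate}
\item Both are finite free over $S_\infty$, and $M'_\infty\ne0$.
\item Multiplication by $d$ on $\overline{M'_\infty}$ factors $R_\infty$-linearly through $\overline{M_\infty}$.
\item Their supports map into the closed subsets of the $\Spec R_v^\square$ listed in the table above.
\item $p^{-1}(I)$ kills $M_\infty/\fa M_\infty$.
\end{enumerate}
For (3), note that at finite level $R_\infty$ acts through a reduced $\cO$-flat ring whose $\Qlbar$-points give conjugates of the $r(\pi)|_{G_v}$. So the ideals of those subsets kill the modules at every level. For (4), Lemma \ref{free} shows that $M_{Q_N}[[\underline Y]]/\fa$ is an $R/I$-module, and if $p(x)\in I$ then $p_N(x)$ tends $l$-adically to $0$ in $R/I$.

By (1), $R_\infty$ acts on each module through a finite torsion-free $S_\infty$-algebra. So every irreducible component of either support has dimension $D$.

For each $v\in T$ we now choose closed sets $Z_v$ and $Z'_v$, and a point $z_v\in Z_v\cap Z'_v$ of characteristic $l$.
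\begin{itemize}
\item For $v\in T_l$, let $Z_v=X_v^\lambda$ and $Z_v'=X_v^{\lambda'}$, and let $z_v$ be the point of Lemma \ref{point}.
\item For $v\in T_0$, let $Z_v$ be a component of $X^1_v$ containing the image of $\fp$, let $Z'_v=X_v^\theta$, and let $z_v$ be a generic point of the special fibre of $Z_v$. By Lemma \ref{taylor}, $z_v$ is on no other component of $X_v^1$.
\end{itemize}
As $K$ is large, all these sets are geometrically irreducible. Let $Z$ and $Z'$ be the closed subsets of $\Spec R_\infty$ lying over all the $Z_v$ and over all the $Z'_v$. They are irreducible, of dimension
\[1+n^2\#T+[L^+:\Q]\frac{n(n-1)}2+h-\kappa_L=D-[L^+:\Q]\frac{n(1+\chi(c))}2.\]
Since $\emptyset\ne\Supp M'_\infty\subset Z'$, we must have $\chi(c)=-1$ and $\Supp M'_\infty=Z'$.

The completed tensor product over $k$ of the domains $R_v^\square/z_v$ is flat over each of them. So there is a point $z\in\Spec R_\infty$ lying over every $z_v$. It has characteristic $l$ and lies in $Z'$, so $(\overline{M'_\infty})_z\ne0$ by Nakayama's lemma. Since $d(z)\ne0$, property (2) gives $z\in\Supp M_\infty$.

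Take a component of $\Supp M_\infty$ through $z$. Its image in $\Spec R^\square_v$ is irreducible and contains $z_v$, so by (3) and the choice of $z_v$ it lies in $Z_v$. The component thus lies in $Z$, and as it has dimension $D$ it equals $Z$. In particular $p^{-1}(\fp)\in\Supp M_\infty$. This prime contains the image of $\fa$, so it lies in the support of $M_\infty/\fa M_\infty$. By (4) it contains $p^{-1}(I)$.
\end{proof}

\section{Existence of lifts}\label{sec:lifts}

\subsection{}
A representation is \emph{ordinarily automorphic} if it is $r(\pi)$, or the reduction of $r(\pi)$, for some $\iota$ and some RACSDC $\pi$ which is $\iota$-ordinary at all places above $l$. It is so \emph{of level prime to $l$} if $\pi$ can be taken unramified at those places.

\begin{thm}[Gee--Geraghty]\label{main}
Let $n\ge2$ and let $l>n$ be prime. Let $F$ be an imaginary CM field such that $\zeta_l\notin F$ and all places of $F^+$ above $l$ split in $F$. Let $\lambda$ be a weight for $F$, and let $\rhobar:G_F\to\GL_n(\Flbar)$ be irreducible. Assume that:
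\begin{enumerate}
\item $\rhobar$ is ordinarily automorphic;
\item $\rhobar$ ramifies only at places split over $F^+$;
\item $\rhobar(G_{F(\zeta_l)})$ is big;
\item $\zeta_l\notin\overline F{}^{\ker\ad\rhobar}$;
\item at each place $w\mid l$, $\rhobar|_{G_{F_w}}$ has an ordinary crystalline lift of weight $\lambda_w$.
\end{enumerate}
Then $\rhobar$ has a lift $\rho$ which is ordinarily automorphic of level prime to $l$, and is crystalline and ordinary of weight $\lambda_w$ at each $w\mid l$.

Moreover, let $S$ be a finite set of split places of $F^+$ containing those above $l$. For $v\in S$ not above $l$, choose an inertial type $\tau_v$ of some lift of $\rhobar|_{G_v}$, and an irreducible component $C_v$ of $\Spec R_v^{\square,\tau_v}$. For $v\mid l$, choose an irreducible component $C_v$ of $X_v^{\lambda}$. Then $\rho$ can be chosen so that $\rho|_{G_v}$ lies on $C_v$ for all $v\in S$. If $\rhobar$ is unramified outside $S$, then $\rho$ can also be taken unramified outside $S$.
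\end{thm}

\begin{proof}
Choose $\iota$ and $\pi_0$ as in (1), and let $\mu$ be the weight of $\pi_0$. Add to $S$ any remaining places where $\rhobar$ ramifies, taking there a component through $r(\pi_0)|_{G_v}$. We may enlarge $K$ freely, replacing each $C_v$ by a component above it. Let $\cS$ be the deformation problem defined by the $C_v$.

\emph{Base change.} There is a soluble Galois extension $L^+/F^+$ which is totally real, is linearly disjoint from any given finite extension, and has prescribed Galois completions at finitely many finite places \cite[Lemma 4.1.2]{CHT}. Take it disjoint from $\overline F{}^{\ker\rbar}(\zeta_l)$, and put $L=L^+F$. Then (3) and (4) hold over $L$. Let $T$ be the set of places of $L^+$ above $S$ or above a place where $\pi_0$ ramifies.

By making the completions large enough we arrange that the places of $T$ split in $L$, that (a)--(d) of section \ref{sec:forms} hold for the base change of $\pi_0$, that the $\tau_v$ become trivial, and that the base change of $\lambda$ is residually trivial. For the conditions on $\lambda$ and $\mu$ it is enough that $q_v-1$ divide the ramification index at each $v\mid l$, since norms of units then reduce to $1$.

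Restriction gives a map $R\to R_\cS$. Restriction also carries each $C_v$ into the set $X^\lambda$ or $X^1$ at the places of $L$ above $\tilde v$, as one checks on $\Qlbar$-points. At the other places of $T$ our deformations are unramified. So Theorem \ref{support} shows that $\rbar$ is odd, and that every prime of $R_\cS$ contains the image of $I$.

\emph{Existence.} The local dimensions in section \ref{sec:local} give
\[\sum_{v\in S}(\dim C_v-n^2-1)=[F^+:\Q]\frac{n(n-1)}2=\kappa_F,\]
so $\dim R_\cS\ge1$ by Proposition \ref{PT}.

Let $A$ be a quotient of $R_\cS$ which is a domain of characteristic $l$, with associated representation $\rho_A$ of $G_F$. The image of $R$ in $A$ is a quotient of $R/I$, so it is a finite field, and hence is $k$. For $g\in G_F$ we have $g^{[L:F]}\in G_L$, so the eigenvalues of $\rho_A(g)$ are algebraic over $k$. Then $k[\tr\rho_A(g)]$ is a field, so it injects into the residue field of $A$ and equals $k$. As the traces generate $A$ topologically, $A=k$.

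Thus $\overline{R_\cS}$ is Artinian and $R_\cS$ is finite over $\cO$. Having dimension at least $1$, it has a $\Qlbar$-point. Let $\rho:G_F\to\GL_n(\Qlbar)$ come from any such point. It has the required local properties at the chosen places $\tilde v$. At the conjugate places above $l$ it is crystalline and ordinary of the required weight, because $\rho^c\cong\rho^\vee\epsilon^{1-n}$.

\emph{Automorphy.} The restriction $\rho|_{G_L}$ is a point of $R/I$, so it is ordinarily automorphic of level prime to $l$. It is irreducible, and automorphy then descends along soluble CM extensions \cite[Lemma 1.4]{BLGHT}. So $\rho\cong r(\pi)$ for a RACSDC representation $\pi$ of weight $\lambda$, whose base change to $L$ is unramified and $\iota$-ordinary above $l$.

It remains to see that $\pi_w$ is unramified and $\iota$-ordinary for each place $w\mid l$ of $F$. We use a base change device of Kisin \cite{Kis08} and Skinner \cite{Ski}. Over $L$, the parameter $\rec(\pi_w^\natural)$ is a sum of unramified characters whose values at Frobenius have distinct valuations. The Weil group of $F_w$ preserves these eigenlines. So $\rec(\pi_w^\natural)=\chi_1\oplus\dots\oplus\chi_n$, with no monodromy, where for a uniformiser $\varpi$ the $\chi_j(\varpi)$ have distinct valuations which do not depend on $\varpi$.

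Choose $m\ge1$ such that all $\chi_j$ are trivial on $1+\varpi^m\cO_w$. Given $\varpi$, the abelian extension of $F_w$ with norm group $\varpi^\Z(1+\varpi^m\cO_w)$ is totally ramified. As above, realise it as a completion of a soluble CM extension of $F$ over which $\rhobar$ stays irreducible. There the base change of $\pi$ is unramified, with Satake parameters $\chi_j(\varpi)$. These are therefore the eigenvalues of the crystalline Frobenius of $\rho|_{G_{F_w}}$, which a totally ramified extension does not change. Matching valuations, we see that each $\chi_j(\varpi)$ is independent of $\varpi$. So the $\chi_j$, and hence $\pi_w$, are unramified. Finally, $\rho|_{G_{F_w}}$ is ordinary of weight $\lambda_w$, so these eigenvalues have the valuations of the $b_j$. Hence $\pi_w$ is $\iota$-ordinary.
\end{proof}

\begin{rem}
The proof shows that $R_\cS$ is finite over $\cO$ of positive rank, which is \cite[Corollary 5.1.3]{GG}, and that all its $\Qlbar$-points are automorphic.
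\end{rem}

\end{document}
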